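\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lb}{\Lambda_b}
\newcommand{\Ln}{\Lambda_0}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\varrho}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Kolmogorov operators with large critical drift]{Sobolev spaces of Kolmogorov operators with general critical drift of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\ge2$ and $1<\alpha<2$. We compare the $L^p$-Sobolev spaces generated by $(-\Delta)^{\alpha/2}+b\cdot\nabla$ with the ordinary ones for every drift $b$ in the scaling-critical space $L^{d/(\alpha-1),\infty}(\R^d)$. No smallness, homogeneity, symmetry, or condition on the divergence is assumed. The range of equivalence is governed by an integrability exponent $p_b<\infty$ and a H\"older exponent $\sigma_b>0$: for $p>p_b$, the $s$-th powers of the perturbed and the free operator are comparable in $L^p$ if $\alpha s<\sigma_b+d/p$. If $\sigma_b<1$, they cease to be comparable at this threshold. For the Hardy drift, this removes the restriction $\alpha s<\alpha-1$ in a theorem of Bui, Duong, and Merz.
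\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

\subsection{Introduction}
Throughout, $d\ge2$ and $\alpha\in(1,2)$. We study the operators
\[
\Lb=\Ln+b\cdot\nabla,\qquad \Ln=(-\Delta)^{\alpha/2},\qquad b:\R^d\to\R^d .
\]
They belong to the equation $dX_t=-b(X_t)\,dt+dZ_t$, where $Z$ is the isotropic $\alpha$-stable process. A dilation replaces $b$ with $\rr^{\alpha-1}b(\rr\,\cdot)$ and hence preserves
\[
\|b\|_{m,\infty}:=\sup_{\lambda>0}\lambda\,|\{|b|>\lambda\}|^{1/m},\qquad m:=\frac{d}{\alpha-1}.
\]
The space $L^{m,\infty}$ contains $L^m$, all drifts with $|b(x)|\le C|x|^{1-\alpha}$, and drifts with a dense set of singularities. Its elements need not become small at small or at large scales.

A basic question about a critical perturbation is whether its powers may be exchanged for those of $\Ln$ in $L^p$-estimates. For the potentials $\kappa|x|^{-\alpha}$ this was answered in \cite{KMVZZ,FMS,Me,BD}. Bui, Duong, and Merz \cite{BDM} treated the Hardy drift $b=\kappa|x|^{-\alpha}x$ with $\kappa$ below a critical value. They obtained $\|\Ln^sf\|_p\lesssim\|\Lb^sf\|_p$ for $\alpha s<\alpha-1$, traced this restriction to missing gradient bounds for the heat kernel, and asked whether it can be relaxed. All these works start from sharp heat kernel bounds for one explicit operator. We answer the question for the whole class $L^{m,\infty}$.

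\subsection{Main result}
\label{ss:main}
We call a drift \emph{smooth} if it belongs to $C_b^\infty$. Such a drift defines a Feller semigroup on $C_0=C_0(\R^d)$. Now let $b\in L^{m,\infty}$. We call $\Lb$ a \emph{realization} (with constant $K$) if $P_t=e^{-t\Lb}$ is a Feller semigroup and there are smooth $b_n\to b$ a.e.\ with $\|b_n\|_{m,\infty}\le K$ such that
\[
e^{-t\Lambda_{b_n}}f\to P_tf\quad\text{in } C_0,\ \text{locally uniformly in } t\ge0,\ \text{for all } f\in C_0.
\]
By Theorem~\ref{semigroup}, realizations always exist; one may take a subsequence of the mollifications of $b$. Our results hold for every realization, and we do not discuss whether it depends on the approximation.

Let $[u]_\sigma$ be the H\"older seminorm of order $\sigma$. To a realization we attach the numbers
\begin{align*}
p_b&:=\inf\{p>1:\ \|P_tf\|_p\le C\|f\|_p\text{ for some $C$, all } t>0,\ f\in C_c\},\\
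\sigma_b&:=\sup\{\sigma\in(0,1):\ [P_tf]_\sigma\le Ct^{-\sigma/\alpha}\|f\|_\infty\text{ for some $C$, all } t>0,\ f\in C_0\}.
\end{align*}
We write $H^{a,p}$ for the Bessel potential spaces.

\begin{theorem}[Equivalence of Sobolev norms]
\label{main}
Let $b\in L^{m,\infty}$ and let $\Lb$ be a realization with constant $K$. There are $p_0<\infty$ and $\sigma_0>0$, depending only on $d,\alpha,K$, such that $p_b\le p_0$ and $\sigma_b\ge\sigma_0$. Let $p\in(p_b,\infty)$ and $s\in(0,1]$, and regard $\Lb$ as an operator in $L^p(\R^d)$.
\begin{enumerate}
\item If $\alpha s<\sigma_b+d/p$, then $\dom(\Lb^s)=H^{\alpha s,p}$ and
\begin{equation}\label{eq:equiv}
\|\Lb^sf\|_p\sim\|\Ln^sf\|_p\quad\text{for all } f\in H^{\alpha s,p}.
\end{equation}
If here $s=1$, then $\Lb$ is the algebraic sum $\Ln+b\cdot\nabla$.
\item If $s<1$ and $\alpha s<1+d/p$, then $H^{\alpha s,p}\subset\dom(\Lb^s)$ and $\|\Lb^sf\|_p\lesssim\|\Ln^sf\|_p$ on $H^{\alpha s,p}$.
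\item If $s<1$ and $\sigma_b+d/p\le\alpha s<1+d/p$, then the conclusion of \textup{(1)} is false.
\end{enumerate}
\end{theorem}

In particular, \eqref{eq:equiv} holds for $p>p_0$ and $\alpha s\le d/p$, however large the drift is. The restriction on $p$ is natural, since $P_t$ is not a bounded semigroup on $L^p$ for $p<p_b$. Taking $s=1/\alpha$ settles the Riesz transform: for $p>p_b$, the norms $\|\nabla f\|_p$ and $\|\Lb^{1/\alpha}f\|_p$ are equivalent, with equal domains, exactly when $(1-\sigma_b)p<d$. Both $p_b>1$ and $\sigma_b<1$ occur, see Section~\ref{s:app}.

Implicit constants may depend on $d,\alpha,K$, on exponents such as $s$ and $p$, and on the constants $C$ in the definitions of $p_b$ and $\sigma_b$. Translating and dilating a realization changes none of these data. Hence an estimate proved at one scale holds at all scales, which is what we mean by ``scaling''.

\subsection{Proof of Theorem~\ref{main}}
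The proof rests on two results. Let $Q_t=e^{-t\Ln}$ and $Y_r=L^r+L^\infty$. Let $\mathcal D$ be the space of bounded continuous $u$ such that the distribution $\Ln u$ lies in $Y_r$ for all $r\in(1,d/\alpha)$.

\begin{theorem}[Semigroup estimates]
\label{semigroup}
If $b_n\to b$ a.e., with $b_n$ smooth and $\|b_n\|_{m,\infty}\le K$, then a subsequence defines a realization. Every realization is given by probability kernels $P_t(x,dy)$, satisfies $p_b\le p_0$ and $\sigma_b\ge\sigma_0$, and has the following properties.
\begin{enumerate}
\item For $0<t\le\rr^\alpha$ and $x,y\in\R^d$,
\begin{equation}\label{eq:tail}
P_t(x,B(y,\rr))\lesssim(1+|x-y|/\rr)^{-d-\alpha}.
\end{equation}
\item $P_t$ is a bounded holomorphic semigroup on $C_0$ and on $L^p$ for $p\in(p_b,\infty)$. Moreover, $\|P_tf\|_\infty\lesssim t^{-d/(\alpha p)}\|f\|_p$ for these $p$.
\item If $u$ lies in the domain of $\Lb$ in $C_0$, then $u\in\mathcal D$ and $\Lb u=\Ln u+b\cdot\nabla u$ a.e.
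\end{enumerate}
\end{theorem}

For $g\in C_0+L^p$ with $p>p_b$ we can therefore define $F_\tau g:=b\cdot\nabla P_\tau g$. For $g\in L^p$, Lemma~\ref{duhamel} gives Duhamel's formula
\begin{equation}\label{eq:duhamel}
P_tg=Q_tg-\int_0^tQ_{t-\tau}F_\tau g\,d\tau .
\end{equation}
The second result sums the drift term over all scales. It replaces the reversed and generalized Hardy inequalities of \cite{BDM}. For $0\le s<1$ put
\[
\mathcal A_sg:=\int_0^\infty\!\!\int_0^\infty\Big(\frac\tau t\Big)^sQ_t|F_\tau g|\,\frac{dt\,d\tau}{t+\tau},\qquad
\mathcal B_sg:=\int_0^\infty\!\!\int_0^\infty Q_t|F_\tau g|\,\frac{dt\,d\tau}{(t+\tau)^{1+s}},
\]
and let $\mathcal A_1g:=\int_0^\infty|F_\tau g|\,d\tau$.

\begin{theorem}[Summation over scales]
\label{sum}
Let $p\in(p_b,\infty)$.
\begin{enumerate}
\item If $s\in[0,1]$ and $\alpha s<\sigma_b+d/p$, then $\|\mathcal A_sg\|_p\lesssim\|g\|_p$ for $g\in L^1\cap L^\infty$.
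\item If $s\in(0,1)$ and $\alpha s<1+d/p$, then $\|\mathcal B_sf\|_p\lesssim\|\Ln^sf\|_p$ for $f\in C_c^\infty$, locally uniformly in $s$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}, parts (1) and (2)]
We use standard properties of fractional powers, see \cite[Chapter~3]{Ha}.

We start with (2), allowing complex powers for later use. Let $\re z=s$, $|{\rm Im}\,z|\le1$, and $f\in C_c^\infty$. By \eqref{eq:duhamel},
\[
\int_0^\infty|P_tf-Q_tf|\,t^{-1-s}\,dt\le\mathcal B_sf .
\]
Hence $h:=\lim_{\eps\to0}\Gamma(-z)^{-1}\int_\eps^\infty(P_tf-f)t^{-1-z}dt$ exists in $L^p$, and $|h-\Ln^zf|\lesssim\mathcal B_sf$. Balakrishnan's formula gives $\Lb^zP_\delta f=P_\delta h$ for $\delta>0$. As $\Lb^z$ is closed, $\Lb^zf=h$. The imaginary powers of $\Ln$ are bounded on $L^p$, so Theorem~\ref{sum} and density give
\begin{equation}\label{eq:upper}
H^{\alpha s,p}\subset\dom(\Lb^z),\qquad\|\Lb^zf\|_p\lesssim\|\Ln^sf\|_p,
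\end{equation}
locally uniformly in $s$.

Now let $\alpha s<\sigma_b+d/p$, $g\in L^1\cap L^\infty$, and $\eps>0$. Insert \eqref{eq:duhamel} into $(\eps+\Lb)^{-s}=\Gamma(s)^{-1}\int_0^\infty t^{s-1}e^{-\eps t}P_t\,dt$. For $s<1$ use the Beta integral
\[
(t+\tau)^{s-1}=\frac{\sin\pi s}{\pi}\int_0^t(t-w)^{s-1}\Big(\frac\tau w\Big)^s\frac{dw}{w+\tau}.
\]
This yields $(\eps+\Lb)^{-s}g=(\eps+\Ln)^{-s}(g-h_\eps)$, where
\[
h_\eps=\frac{\sin\pi s}{\pi}\int_0^\infty\!\!\int_0^\infty e^{-\eps(w+\tau)}\Big(\frac\tau w\Big)^sQ_wF_\tau g\,\frac{dw\,d\tau}{w+\tau}
\]
if $s<1$, and $h_\eps=\int_0^\infty e^{-\eps\tau}F_\tau g\,d\tau$ if $s=1$. Fubini's theorem applies since $\mathcal A_sg\in L^p$, and $|h_\eps|\le\mathcal A_sg$. By density, $\dom(\Lb^s)\subset H^{\alpha s,p}$ and $\|(\eps+\Ln)^su\|_p\lesssim\|(\eps+\Lb)^su\|_p$, uniformly in $\eps$. Letting $\eps\to0$ we get $\|\Ln^su\|_p\lesssim\|\Lb^su\|_p$. Together with (2), this proves (1) for $s<1$.

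If $s=1$, then $p<m$. The H\"older and Sobolev inequalities in Lorentz spaces give $\|b\cdot\nabla u\|_p\lesssim\|\Ln u\|_p$. Thus the identity $\Lb u=\Ln u+b\cdot\nabla u$ extends from the core $(1+\Lb)^{-1}C_c$ to $\dom(\Lb)$, and \eqref{eq:equiv} holds there. So $\dom(\Lb)$ is a closed subspace of $H^{\alpha,p}$. It contains $C_c^\infty$ by Lemma~\ref{core}, and hence equals $H^{\alpha,p}$.
\end{proof}

Part (3) is proved in Section~\ref{s:optimal}.

\subsection{Discussion of Theorem~\ref{main}}

\subsubsection{Comparison with earlier results}
For drifts in the Kato class, the heat kernel is comparable to the free one at bounded times \cite{BJ}. The results on general critical drifts that we know of assume a small relative bound or Morrey norm \cite{KM,KY}, or a vanishing divergence \cite{MM}. Silvestre \cite{Si} proved H\"older estimates without these assumptions for drifts with critical pointwise bounds or H\"older norms, a class which excludes $|x|^{-\alpha}x$. None of these papers addresses \eqref{eq:equiv}.

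For the Hardy drift, two-sided kernel bounds are due to Kinzebulatov, Sem\"enov, and Szczypkowski \cite{KSS,KS}. As the attraction increases to a finite value, contractivity is lost in every $L^p$ with $p<\infty$. Kinzebulatov \cite{K} treats this endpoint on the torus in an Orlicz space. Theorem~\ref{semigroup} shows that boundedness on $L^p$, for large $p$, survives at every coupling.

The absence of a size condition is a nonlocal effect. For $\alpha=2$ and $b=\kappa|x|^{-2}x$ with $\kappa\ge d$, the radial process is a Bessel process of dimension $d-\kappa\le0$. It is absorbed at the origin, and the semigroup is unbounded on every $L^p$ with $p<\infty$. We do not treat $\alpha=2$ or $d=1$, which \cite{BDM} includes (the former under a heat kernel hypothesis).

\subsubsection{Origin of the methods}
Describing an $L^p$ theory by critical exponents follows Auscher \cite{Au}. Lemma~\ref{pointwise} combines Hedberg's pointwise interpolation \cite{He} with the Rubio de Francia iteration. The choice of a good sphere in Lemma~\ref{exit} is a nonlocal version of a device used for local equations in \cite{BS,AD}. Gaining regularity from a single jump goes back to Bass and Levin \cite{BL}. We also use Kato's criterion for holomorphy \cite{Ka}, the $A_\infty$ approach to Green functions of Fabes and Stroock \cite{FS}, Bourgain's summation argument \cite{Bo}, and the idea behind \v{S}ne\u{\i}berg's stability theorem \cite{Sn}.

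\subsection*{Organization}
Section~\ref{s:pointwise} contains a pointwise bound for the drift term which is used throughout. We prove Theorem~\ref{semigroup} in Section~\ref{s:semigroup}, Theorem~\ref{sum} in Section~\ref{s:sum}, and the optimality of the range in Section~\ref{s:optimal}. Section~\ref{s:app} contains applications.

\section{Pointwise bounds for the drift term}
\label{s:pointwise}

Let $J(z)=c_{d,\alpha}|z|^{-d-\alpha}$ be the jump kernel of $\Ln$, let $\M$ be the Hardy--Littlewood maximal operator, and let $B_\rr=B(0,\rr)$. The kernel of $Q_t$ satisfies (see \cite{BJ})
\begin{equation}\label{eq:free}
Q_t(z)\sim t\,(t^{1/\alpha}+|z|)^{-d-\alpha},\qquad|\nabla Q_t(z)|\lesssim t^{-1/\alpha}Q_t(z).
\end{equation}
For $u\in\mathcal D$ we have $u=Q_tu+\int_0^tQ_\tau\Ln u\,d\tau$. Therefore, almost everywhere and for all $t>0$,
\begin{equation}\label{eq:hedberg}
|\nabla u|\le|\nabla Q_tu|+C_1t^{1-1/\alpha}\M\Ln u .
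\end{equation}
Optimizing in $t$ gives
\begin{equation}\label{eq:GN}
|\nabla u|\lesssim\|u\|_\infty^{1-1/\alpha}(\M\Ln u)^{1/\alpha}.
\end{equation}
Thus $\nabla u\in L^q_{\rm loc}$ for $q<d$. As $1/d+1/m<1$, we get $b\cdot\nabla u\in L^1_{\rm loc}$.

For $\sigma\in[0,1)$ put $N_\sigma(u):=\sup_{0<t\le1}t^{(1-\sigma)/\alpha}\|\nabla Q_tu\|_\infty$. Then $N_0(u)\lesssim\|u\|_\infty$, $N_0(u)\le\|\nabla u\|_\infty$, and $N_\sigma(u)\lesssim[u]_\sigma$ for $\sigma>0$.

\begin{lemma}
\label{pointwise}
Let $\|b\|_{m,\infty}\le K$, $u\in\mathcal D$, and $g=\Ln u+b\cdot\nabla u$.
\begin{enumerate}
\item For $r\in(1,d/\alpha)$ and $\eps\in(0,1)$,
\[
\|b\cdot\nabla u\|_{Y_r}\le C\eps\|\Ln u\|_{Y_r}+C_\eps\|u\|_\infty .
\]
Consequently, $\|\Ln u\|_{Y_r}\lesssim\|g\|_{Y_r}+\|u\|_\infty$.
\item Let $\sigma\in[0,1)$, $r_0\in(1,d/\alpha)$, and $r_0\le r<d/(\alpha-\sigma)$. Then $|b\cdot\nabla u|\le(1\wedge|b|)H_1+H_2$, where
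\begin{align*}
\|H_1\|_q&\lesssim\|g\|_q+\|\nabla Q_1u\|_q&&\text{for } q\in[r_0,\infty],\\
\|H_2\|_q&\lesssim N_\sigma(u)&&\text{for } q\in[r_0,r].
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Use \eqref{eq:hedberg} with $t=1$ where $|b|\le\eps$, and with $t^{1-1/\alpha}=\eps/|b|$ elsewhere. We obtain
\begin{equation}\label{eq:basic}
|b\cdot\nabla u|\le(\eps\wedge|b|)\big(C_1\M\Ln u+|\nabla Q_1u|\big)+C_\eps N_\sigma(u)\,W,
\end{equation}
where $W=|b|^{(\alpha-\sigma)/(\alpha-1)}\one_{\{|b|>\eps\}}$. For $1\le q<d/(\alpha-\sigma)$, the norm $\|W\|_q$ is bounded in terms of $K$ and $\eps$. Taking $\sigma=0$ gives (1), because $\M$ is bounded on $Y_r$.

For (2), fix $\eps$ so small that $C_1\eps\M$ has norm at most $1/2$ on $L^q$ for all $q\in[r_0,\infty]$. Put $G_1=|g|+|\nabla Q_1u|$ and $G_2=C_\eps N_\sigma(u)W$. By \eqref{eq:basic},
\[
|\Ln u|\le C_1\eps\M\Ln u+G_1+G_2 .
\]
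We iterate this inequality. The remainder $(C_1\eps\M)^k\Ln u$ tends to zero in $Y_{r_0}$. Hence $|\Ln u|\le\mathcal RG_1+\mathcal RG_2$, where $\mathcal RG=\sum_{k\ge0}(C_1\eps\M)^kG$. Inserting this into \eqref{eq:basic} gives the claim with $H_i=C_1\M\mathcal RG_i+G_i$.
\end{proof}

\section{Proof of the semigroup estimates (Theorem~\ref{semigroup})}
\label{s:semigroup}

In Subsections~\ref{ss:exit}--\ref{ss:lp}, $b$ is smooth and $\|b\|_{m,\infty}\le K$. Constants depend only on $d,\alpha,K$. Let $X$ be the associated strong Markov process, $T_B$ its exit time from $B$, and $R_z=\int_0^\infty e^{-zt}P_t\,dt$.

We use the following standard facts, which come from the perturbation series (cf.~\cite{BJ}). The kernels $P_t(x,\cdot)$ have densities, and $\|\nabla P_tf\|_\infty\le C(b)(1\vee t^{-1/\alpha})\|f\|_\infty$. For bounded $g$ and $\lambda>0$, the function $u=R_\lambda g$ lies in $C^1_b$ and solves $\lambda u+\Ln u+b\cdot\nabla u=g$. It lies in $C_b^\infty$ if $g$ does. We also use the L\'evy system formula: if $x\in B$ and $A$ has positive distance from the ball $B$, then for $h\ge0$
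\begin{equation}\label{eq:levy}
\E_x\big[h(T_B,X_{T_B});\,X_{T_B}\in A\big]=\E_x\int_0^{T_B}\!\!\int_Ah(t,z)J(X_t-z)\,dz\,dt .
\end{equation}

\subsection{Exit times and tails}
\label{ss:exit}

\begin{lemma}
\label{exit}
There is $\gamma>0$ such that $\PP_x(T_{B(x,\rr)}\le t)\lesssim(t/\rr^\alpha)^\gamma$.
\end{lemma}

\begin{proof}
Fix $r>1$ with $d-1<\alpha r<d$ and put $\gamma=1-(d-1)/(\alpha r)$. Let $0\le\phi\le1$ be smooth, with $\phi=0$ on $B_3$ and $\phi=1$ outside $B_4$. For $\lambda\ge1$ let $u=\lambda R_\lambda\phi$, so that $0\le u\le1$. We claim that
\begin{equation}\label{eq:claim}
u(0)\lesssim\lambda^{-\gamma}.
\end{equation}

\emph{Step 1: a bound independent of $\lambda$.} With $F=\Ln\phi+b\cdot\nabla u$ we have $u-\phi=-(\lambda+\Ln)^{-1}F$. Hence $\|\Ln u\|_{Y_r}\le C+2\|F\|_{Y_r}$. Lemma~\ref{pointwise}(1) with small $\eps$ now gives $\|F\|_{Y_r}\lesssim1$. Write $|F|\le F_1+C$ with $\|F_1\|_r\lesssim1$.

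\emph{Step 2: a good sphere.} Call $z$ bad if $\int_{B(z,\rr)}F_1^r>A\rr$ for some $\rr>0$. By Vitali's lemma, the bad points are covered by balls whose diameters sum to at most $10\|F_1\|_r^r/A$. We fix $A\lesssim1$ so that this is less than $1$. Then some sphere $\partial B_*$, with $B_*=B_{\rr_*}$ and $\rr_*\in(1,2)$, contains no bad point.

For $z\in\partial B_*$, the mean of $F_1$ over $B(z,\rr)$ is $O(\rr^{-(d-1)/r})$. By \eqref{eq:free}, $Q_\tau|F|(z)\lesssim1+\tau^{\gamma-1}$. Thus, for all $t\ge0$,
\[
|Q_t(u-\phi)(z)|\le\int_0^\infty e^{-\lambda\tau}Q_{t+\tau}|F|(z)\,d\tau\lesssim\lambda^{-\gamma}.
\]
Since $\phi=0$ on $B(z,1)$, we conclude that
\begin{equation}\label{eq:sphere}
Q_tu(z)\lesssim t+\lambda^{-\gamma}\quad\text{for all } z\in\partial B_*,\ t\ge0.
\end{equation}

\emph{Step 3: the maximum principle.} Let $x_0$ maximize $u$ over $\overline{B_*}$. If $x_0\in\partial B_*$, then \eqref{eq:claim} follows from \eqref{eq:sphere} with $t=0$. Otherwise $\nabla u(x_0)=0$, so the drift drops out of the equation and $\lambda u(x_0)+\Ln u(x_0)=0$. By maximality,
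\[
\Big(\lambda+\int_{B_*^c}J(x_0-y)\,dy\Big)u(x_0)\le\int_{B_*^c}u(y)J(x_0-y)\,dy .
\]
Let $z\in\partial B_*$ be closest to $x_0$ and $\delta=|x_0-z|$. The integral on the left is at least $c\delta^{-\alpha}$. For $y\notin B_*$ we have $J(x_0-y)\lesssim\delta^{-\alpha}Q_{\delta^\alpha}(z-y)$. So \eqref{eq:sphere} gives $(\lambda+\delta^{-\alpha})u(x_0)\lesssim1+\delta^{-\alpha}\lambda^{-\gamma}$, which proves \eqref{eq:claim}.

\emph{Step 4: conclusion.} By translation, $\lambda R_\lambda\one_{B(x,4)^c}(x)\lesssim\lambda^{-\gamma}$ for every $x$. For large $\lambda$, therefore, $\lambda R_\lambda\one_{B(y,4)}(y)\ge1/2$ for every $y$. Let $T=T_{B(x,8)}$. Since $B(X_T,4)\subset B(x,4)^c$, the strong Markov property gives $\E_xe^{-\lambda T}\lesssim\lambda^{-\gamma}$. Hence $\PP_x(T\le1/\lambda)\lesssim\lambda^{-\gamma}$, and the lemma follows by scaling.
\end{proof}

\begin{lemma}
\label{tail}
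The estimate \eqref{eq:tail} holds.
\end{lemma}

\begin{proof}
By scaling it suffices to bound $\Phi(\rr):=\sup\{P_t(x,B_1):t\le1,\ |x|\ge\rr\}$. For $|x|\ge\rr\ge4$, stop the process when it leaves $B(x,\rr/2)$ and distinguish whether or not it lands in $B_{\rr/4}$. Lemma~\ref{exit} and \eqref{eq:levy} give
\[
\Phi(\rr)\le C\rr^{-\alpha\gamma}\Phi(\rr/4)+C\rr^{-d-\alpha}\int_{B_{\rr/4}}\Phi(|z|)\,dz .
\]
Let $A_\eta(\rr)=\sup_{\rr'\le\rr}(1+\rr')^{d+\eta}\Phi(\rr')$. For $\eta=\alpha/2$ and all large $\rr$, we get $(1+\rr)^{d+\eta}\Phi(\rr)\le A_\eta(\rr)/2$. Thus $A_{\alpha/2}\lesssim1$, and the last integral is bounded. Now the same inequality gives $(1+\rr)^{d+\alpha}\Phi(\rr)\le A_\alpha(\rr)/2+C$ for large $\rr$, whence $A_\alpha\lesssim1$.
\end{proof}

As $\alpha>1$, \eqref{eq:tail} implies, for $t\le\rr^\alpha$ and $A\ge0$,
\begin{equation}\label{eq:moment}
\int_{|z-x|\ge A\rr}|z-x|\,P_t(x,dz)\lesssim(1+A)^{1-\alpha}\rr .
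\end{equation}

\subsection{H\"older continuity and holomorphy}

\begin{lemma}
\label{holder}
There is $\sigma_0>0$ such that, for bounded $f$, $t>0$, and $\re z>0$,
\[
[P_tf]_{\sigma_0}\lesssim t^{-\sigma_0/\alpha}\|f\|_\infty,\qquad\|R_zf\|_\infty\lesssim|z|^{-1}\|f\|_\infty .
\]
\end{lemma}

\begin{proof}
We first show that there are $\theta,c\in(0,1/2]$ such that, for all $x_0$ and $\rr$, some measure $\nu$ of mass $c$ satisfies
\begin{equation}\label{eq:doeblin}
P_t(x,\cdot)\ge\nu\quad\text{whenever } |x-x_0|\le\rr\text{ and }\theta\rr^\alpha/2\le t\le\theta\rr^\alpha .
\end{equation}
We may take $\rr=1$. By Lemma~\ref{exit}, $\PP_x(T_{B(x,1)}>\theta)\ge1/2$ for small $\theta$. Let $A=B(x_0+4e_1,1)$. For $f\ge0$, the strong Markov property and \eqref{eq:levy} give
\[
P_tf(x)\gtrsim\int_0^t\!\!\int_AP_{t-\tau}f(z)\,dz\,d\tau\ge\int_0^{\theta/2}\!\!\int_AP_\tau f(z)\,dz\,d\tau .
\]
The right side does not depend on $(t,x)$, which proves \eqref{eq:doeblin}.

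Let $|x-y|=\rr$ and $t_0=\theta\rr^\alpha$. The measures $\nu_x=P_{t_0}(x,\cdot)-\nu$ and $\nu_y=P_{t_0}(y,\cdot)-\nu$ have mass $1-c$. By Jensen's inequality and \eqref{eq:moment},
\[
|P_{t_0}g(x)-P_{t_0}g(y)|\le\frac{[g]_\sigma}{1-c}\iint|z-z'|^\sigma\nu_x(dz)\nu_y(dz')\le(1-c)(C\rr)^\sigma[g]_\sigma .
\]
Choose $\sigma=\sigma_0\in(0,1)$ with $(1-c)C^\sigma\le1-c/2$. Let $\|f\|_\infty\le1$ and $S=\sup_{t\le T}t^{\sigma/\alpha}[P_tf]_\sigma$, which is finite since $b$ is smooth. If $t_0\le ct/4$, we take $g=P_{t-t_0}f$ and find
\[
|P_tf(x)-P_tf(y)|\le\frac{1-c/2}{1-c/4}\,S\,\rr^\sigma t^{-\sigma/\alpha}.
\]
Otherwise the left side is at most $2\lesssim\rr^\sigma t^{-\sigma/\alpha}$. Hence $S\lesssim1$.

Finally, let $z=a+i\omega$ with $\omega\ne0$, and put $u=R_zf$ and $t=\pi/|\omega|$. Adding the identities $u=e^{-z\tau}P_\tau u+\int_0^\tau e^{-zw}P_wf\,dw$ for $\tau=t$ and $\tau=2t$ gives
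\[
2|u|\le|(e^{-2at}P_{2t}-e^{-at}P_t)u|+3t\|f\|_\infty .
\]
By \eqref{eq:doeblin}, $P_t(x,\cdot)$ and $P_{2t}(x,\cdot)$ have a common part of mass $c$. The first term on the right is thus at most $(2-c)\|u\|_\infty$. So $\|u\|_\infty\lesssim\|f\|_\infty/|\omega|$. Trivially also $\|u\|_\infty\le\|f\|_\infty/a$.
\end{proof}

\subsection{Bounds in $L^p$}
\label{ss:lp}

\begin{lemma}
\label{lp}
There is $p_0\in(1,\infty)$ such that $\|\lambda R_\lambda\|_{p_0\to p_0}\lesssim1$ for all $\lambda>0$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $I$ be a cube of side $\ell$ and $E\subset I$ with $|E|\ge|I|/2$. We claim that
\begin{equation}\label{eq:growth}
\lambda R_\lambda\one_E\gtrsim1\quad\text{on } I,\qquad\text{where }\lambda=\ell^{-\alpha}.
\end{equation}
By scaling let $\ell=1$, and put $u=R_1\one_E$. Lemma~\ref{pointwise}(1) gives first $\|\Ln u\|_{Y_r}\lesssim1$, and then $\|b\cdot\nabla u\|_{Y_r}\le C\eps+C_\eps\|u\|_\infty$. Test $u+\Ln u+b\cdot\nabla u=\one_E$ with a fixed bump function $\chi\ge\one_I$. This gives $1/2\le C\eps+C_\eps\|u\|_\infty$ for every $\eps$, so $\|u\|_\infty\gtrsim1$.

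By the strong Markov property, $\|u\|_\infty=u(x_1)$ for some $x_1\in\overline I$. Lemma~\ref{holder} gives $[u]_{\sigma_0}\lesssim1$. Hence $u\gtrsim1$ on $B(x_1,4\delta)$ for some $\delta\sim1$. For any other $x\in I$ let $T=T_{B(x,\delta)}$. By \eqref{eq:levy} and Lemma~\ref{exit},
\[
u(x)\ge\E_x\big[e^{-T}u(X_T);\,X_T\in B(x_1,\delta)\big]\gtrsim\E_x\int_0^Te^{-t}dt\gtrsim1 .
\]

\emph{Step 2.} Fix $x$ and let $\mu(E)=R_{1/2}\one_E(x)$. The resolvent identity gives $R_{1/2}\ge\frac12R_{1/2}\,\lambda R_\lambda$ for $\lambda\ge1$. By \eqref{eq:growth},
\begin{equation}\label{eq:ainfty}
\mu(E)\ge c\,\mu(I)\quad\text{if } E\subset I,\ |E|\ge|I|/2,\ \ell\le1 .
\end{equation}
Now let $E$ be any Borel subset of a unit cube $I_0$, and let $a=2^{d+1}$. For $k\ge1$ let $\Omega_k$ be the union of the dyadic subcubes $I$ of $I_0$ with $|E\cap I|>a^{-k}|I|$. Suppose $|E|\le a^{-k-1}$. Each maximal cube $I$ of $\Omega_{k+1}$ then satisfies $|\Omega_k\cap I|\le a^k|E\cap I|\le|I|/2$. Applying \eqref{eq:ainfty} to $I\setminus\Omega_k$ gives $\mu(\Omega_k)\le(1-c)\mu(\Omega_{k+1})$. Since $E\subset\Omega_1$ up to a null set, $\mu(E)\lesssim|E|^\eta\mu(I_0)$ for some $\eta\in(0,1)$. For $p_0>1/\eta$, the layer cake formula gives
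\[
\int_{I_0}|f|\,d\mu\lesssim\mu(I_0)\|f\|_{L^{p_0}(I_0)} .
\]

\emph{Step 3.} Sum over a tiling by unit cubes. As $\mu(\R^d)=2$, Jensen's inequality yields
\[
|R_{1/2}f(x)|^{p_0}\lesssim\sum_{I_0}R_{1/2}\one_{I_0}(x)\,\|f\|_{L^{p_0}(I_0)}^{p_0}.
\]
By \eqref{eq:tail}, $\|P_t\one_{I_0}\|_1\lesssim(1+t)^{d/\alpha}$, and so $\|R_{1/2}\one_{I_0}\|_1\lesssim1$. Integrating in $x$ proves the lemma for $\lambda=1/2$. Scaling gives all $\lambda$.
\end{proof}

\subsection{Passage to singular drifts}

\begin{proof}[Proof of Theorem~\ref{semigroup}]
Let $P^n_t=e^{-t\Lambda_{b_n}}$ and $f\in C_c$. By Lemma~\ref{exit}, $\|P^n_tf-f\|_\infty\to0$ as $t\to0$, uniformly in $n$. Together with Lemma~\ref{holder}, this shows that the functions $P_t^nf(x)$ are equicontinuous on $[0,T]\times\R^d$. By Lemma~\ref{tail} they decay uniformly as $|x|\to\infty$. The Arzel\`a--Ascoli theorem and a diagonal argument give a realization.

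For any realization, the estimates of Lemmas~\ref{tail}, \ref{holder}, and~\ref{lp} pass to the limit. By tightness, the limit kernels are probability measures. This proves (1), the bound $\sigma_b\ge\sigma_0$, and bounded holomorphy on $C_0$.

Next, suppose $\|\lambda R_\lambda\|_{q\to q}\lesssim1$ for $\lambda>0$. This holds for $q=p_0$ and for all $q>p_b$. Let $q<p<\infty$. By positivity, $\|R_z\|_{q\to q}\lesssim1/\re z$. Interpolation with Lemma~\ref{holder} gives
\[
\|R_z\|_{p\to p}\le C|z|^{-1}(|z|/\re z)^{q/p}.
\]
On the rays $\re z=\eps|z|$, the Taylor series of the resolvent therefore converges, with a bound $O(1/|z|)$, in discs of radius $\eps^{q/p}|z|/(2C)$. As $q/p<1$, for small $\eps$ these discs cover the region between the rays and the imaginary axis. Thus $\|R_z\|_{p\to p}\lesssim1/|z|$ for $\re z>0$, and $P_t$ is bounded holomorphic on $L^p$. Strong continuity on $L^p$ follows from \eqref{eq:tail} and dominated convergence. In particular $p_b\le p_0$.

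For $f\in C_c$, apply $\|u\|_\infty\le C\rr^{-d/p}\|u\|_p+\rr^{\sigma_0}[u]_{\sigma_0}$ to $u=P_tf$ with $\rr=\eps t^{1/\alpha}$. This gives
\[
t^{d/(\alpha p)}\|P_tf\|_\infty\le C_\eps\|f\|_p+C\eps^{\sigma_0}t^{d/(\alpha p)}\|P_{t/2}f\|_\infty .
\]
Taking the supremum over $t\le T$ and $\eps$ small completes the proof of (2).

For (3), let $u=R_1g$ with $g\in C_0$, and $u_n=(1+\Lambda_{b_n})^{-1}g$. Then $u_n\to u$ uniformly. By Lemma~\ref{pointwise}(1), $\Ln u_n$ is bounded in $Y_r$ for each $r\in(1,d/\alpha)$, so $u\in\mathcal D$. By \eqref{eq:GN} applied to $u_n-u$, we have $\nabla u_n\to\nabla u$ in $L^q_{\rm loc}$ for $q<d$. Also $b_n\to b$ in $L^q_{\rm loc}$ for $q<m$. Hence $b_n\cdot\nabla u_n\to b\cdot\nabla u$ in $L^1_{\rm loc}$, and $u+\Ln u+b\cdot\nabla u=g$.
\end{proof}

\section{Proof of the summation over scales (Theorem~\ref{sum})}
\label{s:sum}

From now on $\Lb$ is any realization. The main point is that, at a single scale, the drift term maps $L^p$ into $L^q$ for $q$ on \emph{both} sides of $p$.

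\subsection{Estimates at a single scale}

\begin{lemma}
\label{lipschitz}
Let $v\in C_0\cap C^1$ be such that $G(y):=\sup_{B(y,1)}|\nabla v|$ is bounded, and let $u=P_1v$. Then $N_0(u)\lesssim\|G\|_\infty$ and
\[
\|\Lb u\|_q+\|\nabla Q_1u\|_q\lesssim\|G\|_q\quad\text{for } q\in(p_b,\infty].
\]
\end{lemma}

\begin{proof}
For $t\le1$, \eqref{eq:tail} gives
\[
|P_tv(x)-v(x)|\lesssim\int(1+|w|)^{-d-\alpha}\sup_{B(x+w,1)}|v-v(x)|\,dw .
\]
The supremum is at most $G(x+w)+|w|\int_0^1G(x+\theta w)\,d\theta$. As $\alpha>1$, Minkowski's inequality yields $\|P_tv-v\|_q\lesssim\|G\|_q$. Writing $u=v+(P_1v-v)$ gives the bounds for $N_0(u)$ and $\nabla Q_1u$. With $\bar v=\int_0^1P_tv\,dt$ we have
\[
\Lb u=\Lb P_1(v-\bar v)+P_1(v-P_1v),
\]
and the remaining bound follows from Theorem~\ref{semigroup}(2).
\end{proof}

\begin{proposition}
\label{single}
Let $p\in(p_b,\infty)$ and $\|h\|_p\le1$. Assume one of the following.
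\begin{itemize}
\item[(i)] $v=h$ and $\sigma\in[0,\sigma_b)$.
\item[(ii)] $v=\Ln^{-s}h$ with $h\in L^1\cap L^\infty$, $s\in(0,1)$, $\alpha s<1+d/p$, and $\sigma=0$.
\end{itemize}
Let $1<r<d/(\alpha-\sigma)$. There is $p_-\in(1,p)$, independent of $h$, such that for $q\in[p_-,\infty)$
\begin{equation}\label{eq:single}
\big\|Q_t|F_1v|\big\|_q\lesssim
\begin{cases}
t^{-\frac d\alpha(\frac1r-\frac1q)_+}&\text{if } 0<t\le1,\\
t^{-\frac d\alpha(\frac1{p_-}-\frac1q)}&\text{if } t\ge1 .
\end{cases}
\end{equation}
If $q\le r$, then also $\|F_1v\|_q\lesssim1$. In case \textup{(ii)}, $p_-$ and the constants can be chosen locally uniformly in $s$.
\end{proposition}

\begin{proof}
By the $L^p$--$L^q$ bounds for $Q_t$, it suffices to show that $|F_1v|\le F'+F''$, where $\|F'\|_q\lesssim1$ for $q\in[p_-,\infty]$ and $\|F''\|_q\lesssim1$ for $q\in[r\wedge p_-,r]$. We apply Lemma~\ref{pointwise}(2) with $r_0\le r\wedge p_-$ and take $F'=(1\wedge|b|)H_1$, $F''=H_2$. Note that $1\wedge|b|\in L^n$ for all $n>m$. Thus, if $H_1\in L^{q_0}\cap L^\infty$, then
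\begin{equation}\label{eq:gain}
F'\in L^q\quad\text{whenever } q\ge1\text{ and } 1/q<1/q_0+1/m .
\end{equation}

(i) Let $u=P_1h$. By Theorem~\ref{semigroup}(2), both $u$ and $\Lb u$ are bounded in $L^p\cap L^\infty$. By the definition of $\sigma_b$, $N_\sigma(u)\lesssim\|P_{1/2}h\|_\infty\lesssim1$. So \eqref{eq:gain} applies with $q_0=p$.

(ii) Here $v\in C_0$ since $\alpha s<d$. Write $v=v'+v''$ with $v''=Q_1v$. Then
\[
v'=\frac1{\Gamma(s)}\int_0^\infty\big(t^{s-1}-\one_{t>1}(t-1)^{s-1}\big)Q_th\,dt .
\]
The scalar factor is integrable, so $\|v'\|_p\lesssim1$ and case (i) applies to $v'$. By \eqref{eq:free}, the function $G$ attached to $v''$ in Lemma~\ref{lipschitz} satisfies
\[
G\lesssim\int_0^\infty t^{s-1}(1+t)^{-1/\alpha}Q_{1+t}|h|\,dt .
\]
The assumptions on $s$ allow us to choose $q_0\in[p,\infty)$ with
\[
\alpha s-1<d/p-d/q_0<\alpha-1 .
\]
The first inequality gives $\|G\|_{q_0}+\|G\|_\infty\lesssim1$. By Lemma~\ref{lipschitz}, we may use \eqref{eq:gain} for $u=P_1v''$ with this $q_0$. The second inequality says that $1/q_0+1/m>1/p$, so a suitable $p_-<p$ exists. The same $q_0$ works for all nearby $s$.
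\end{proof}

\begin{lemma}
\label{duhamel}
For $g\in L^p$ with $p\in(p_b,\infty)$, formula \eqref{eq:duhamel} holds, and the integral converges absolutely in $L^{p_-}$.
\end{lemma}

\begin{proof}
For $\tau>0$, the map $\tau\mapsto P_\tau g$ is continuously differentiable in $C_0$. By Theorem~\ref{semigroup}(3) and Lemma~\ref{pointwise}(1), its derivative is $-\Ln P_\tau g-F_\tau g$, and both terms are continuous in $Y_r$. Differentiating $Q_{t-\tau}P_\tau g$ gives
\[
P_tg=Q_{t-\delta}P_\delta g-\int_\delta^tQ_{t-\tau}F_\tau g\,d\tau .
\]
Use Proposition~\ref{single}(i) with $\sigma=0$ and $r$ so close to $d/\alpha$ that $\eta:=\frac d\alpha(\frac1r-\frac1{p_-})_+<1$. By scaling,
\[
\big\|Q_{t-\tau}|F_\tau g|\big\|_{p_-}\lesssim\tau^{-1+\frac d\alpha(\frac1{p_-}-\frac1p)}\Big(1\vee\frac\tau{t-\tau}\Big)^{\eta}\|g\|_p .
\]
This is integrable on $(0,t)$, and we may let $\delta\to0$.
\end{proof}

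\subsection{Summation}

\begin{proof}[Proof of Theorem~\ref{sum}]
Let $h\in L^1\cap L^\infty$, and let $Sh$ denote $\mathcal A_sh$ in part (1) and $\mathcal B_s\Ln^{-s}h$ in part (2). Substituting $t=\tau\xi$ gives $Sh=\int_0^\infty S_\tau h\,d\tau/\tau$. Here, respectively,
\[
S_\tau h=\tau\int_0^\infty Q_{\tau\xi}|F_\tau h|\,\frac{\xi^{-s}\,d\xi}{1+\xi},\qquad
S_\tau h=\tau^{1-s}\int_0^\infty Q_{\tau\xi}|F_\tau\Ln^{-s}h|\,\frac{d\xi}{(1+\xi)^{1+s}},
\]
except that $S_\tau h=\tau|F_\tau h|$ in the case of $\mathcal A_1$.

In part (1), choose $\sigma\in[0,\sigma_b)$ and $1<r<d/(\alpha-\sigma)$ such that $\alpha s-d/p<\alpha-d/r$. This is possible precisely because $\alpha s-d/p<\sigma_b$. For $s=1$ it means $p<r$. In part (2), choose $1<r<d/\alpha$ with $-d/p<\alpha-d/r$. With these choices, the bound \eqref{eq:single} is integrable against the respective weight in $\xi$ for all $q$ near $p$. Thus $\|S_1h\|_q\lesssim\|h\|_p$. By scaling,
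\begin{equation}\label{eq:scaled}
\|S_\tau h\|_q\lesssim\tau^{\frac d\alpha(\frac1q-\frac1p)}\|h\|_p\quad\text{for all $q$ in a neighborhood of } p .
\end{equation}

Let $\|h\|_p=1$ and $\lambda>0$, and define $T$ by $T^{-d/(\alpha p)}=\lambda$. Pick $q_1<p<q_2$ in this neighborhood. We estimate $\int_0^TS_\tau h\,d\tau/\tau$ in $L^{q_1}$ and $\int_T^\infty S_\tau h\,d\tau/\tau$ in $L^{q_2}$. Chebyshev's inequality gives
\[
|\{Sh>2\lambda\}|\lesssim\sum_{i=1,2}\lambda^{-q_i}T^{\frac d\alpha(1-q_i/p)}=2\lambda^{-p}.
\]
So the sublinear operator $S$ is of weak type $(p,p)$ on $L^1\cap L^\infty$. Our hypotheses are open in $p$, and the Marcinkiewicz theorem gives the strong type. In part (2), take $h=\Ln^sf$, which lies in $L^1\cap L^\infty$ for $f\in C_c^\infty$. All choices can be kept fixed for nearby $s$.
\end{proof}

It remains to prove the lemma used for $s=1$.

\begin{lemma}
\label{core}
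If $p_b<p<m$, then $C_c^\infty$ is contained in the domain of $\Lb$ in $L^p$.
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty$; constants may depend on $f$. Choose $r\in(1,d/\alpha)$ with $r\le p$ and $d/r-d/p<\alpha$. For $\tau=\rr^\alpha\le1$, apply Lemmas~\ref{lipschitz} and~\ref{pointwise}(2) to the dilated realization and to $v=f(\rr\,\cdot)$. Here $\|G\|_q\lesssim\rr^{1-d/q}$. Undoing the dilation, we obtain $|F_\tau f|\le|b|H_1^\tau+H_2^\tau$ with
\[
\|H_1^\tau\|_p+\|H_1^\tau\|_\infty\lesssim1,\qquad\|H_2^\tau\|_r\lesssim\tau^{-1+(1+d/r)/\alpha}.
\]
Since $p<m$, we have $b\in L^p+L^\infty$, and so $\||b|H_1^\tau\|_p\lesssim1$. For $t\le1$, \eqref{eq:duhamel} and the $L^r$--$L^p$ bound for $Q_t$ give
\[
\|P_tf-Q_tf\|_p\lesssim t+t^{(1+d/p)/\alpha}\lesssim t .
\]
Thus $\|P_tf-f\|_p=O(t)$. As $L^p$ is reflexive, $f$ lies in the domain.
\end{proof}

\section{Optimality of the range}
\label{s:optimal}

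We first show that $\sigma_b$ can also be read off from data in $L^p$.

\begin{lemma}
\label{transfer}
Let $\sigma\in(0,1)$ and $p<\infty$. If $[P_tf]_\sigma\le Ct^{-(\sigma+d/p)/\alpha}\|f\|_p$ for all $t>0$ and $f\in C_c$, then $\sigma\le\sigma_b$.
\end{lemma}

\begin{proof}
Let $|y|=1$ and $\nu_t=P_t(0,\cdot)-P_t(y,\cdot)$. By scaling, we must show that the total variation of $\nu_t$ is $O(t^{-\sigma/\alpha})$ for $t\ge1$. For $L,A>1$ to be chosen, put $\rr_k=L^k$, $t_k=\rr_k^\alpha$, and
\[
W_k=\int(1+|z|/\rr_k)\,|\nu_{t_k}|(dz).
\]
Then $W_0\lesssim1$ by \eqref{eq:moment}. By hypothesis, the region $|z|\le A\rr_k$ contributes at most $C_A\rr_k^{-\sigma}$ to $W_k$. In the complementary region we use $|\nu_{t_k}|\le|\nu_{t_{k-1}}|P_{t_k-t_{k-1}}$ and
\[
|z|\one_{|z|>A\rr_k}\le2|z'|+2|z-z'|\one_{|z-z'|>A\rr_k/2}.
\]
Together with \eqref{eq:moment}, this gives
\[
W_k\le C_AL^{-k\sigma}+(4/L+CA^{1-\alpha})W_{k-1}.
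\]
As $\sigma<1$, we can choose first $L$ and then $A$ so that the last bracket is at most $L^{-\sigma}/2$. Hence $W_k\lesssim L^{-k\sigma}$. The claim follows because the total variation of $\nu_t$ is nonincreasing in $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Suppose the conclusion of (1) holds for some $s<1$ with $\sigma_b\le\alpha s-d/p<1$. It then holds, with the same constants, for all dilations of $\Lb$. All bounds below are uniform over these dilations.

By \eqref{eq:upper}, the operators $T(z)=(1+\Lb^z)(1+\Ln)^{-z}$ are uniformly bounded on $L^p$ for $z$ in a small disc around $s$. For $g$ in the dense subspace $H^{\alpha s_1,p}$, with $s_1$ slightly to the right of the disc, $T(z)g$ is holomorphic. Hence $T$ is holomorphic in norm, and $\|T(s')-T(s)\|\lesssim|s'-s|$ for $s'$ near $s$.

For real $s'$, the operator $1+\Lb^{s'}$ maps $\dom(\Lb^{s'})$ bijectively onto $L^p$, with a uniformly bounded inverse. By our assumption, $T(s)$ is therefore boundedly invertible. So is $T(s')$ for some $s'>s$ with $\sigma:=\alpha s'-d/p<1$. For $f\in L^p$ it follows that
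\[
P_1f=(1+\Ln)^{-s'}T(s')^{-1}(1+\Lb^{s'})P_1f .
\]
By holomorphy of $P_t$ and Sobolev's embedding, $[P_1f]_\sigma\lesssim\|P_1f\|_{H^{\alpha s',p}}\lesssim\|f\|_p$. After scaling, Lemma~\ref{transfer} gives $\sigma\le\sigma_b$. This contradicts $\sigma>\alpha s-d/p\ge\sigma_b$.
\end{proof}

\section{Applications of Theorem~\ref{main}}
\label{s:app}

In the first two subsections, $\Lb$ is obtained from mollifications $b_n$ of $b$.

\subsection{Drifts with nonpositive divergence}
If $\dv b\le0$ in the sense of distributions, then $\dv b_n\le0$. The approximating semigroups are then contractions on $L^1$ and $L^\infty$, so $p_b=1$.

\begin{corollary}
\label{div}
Let $b\in L^{m,\infty}$ with $\dv b\le0$. Then \eqref{eq:equiv} holds for all $p\in(1,\infty)$ and $s\in(0,1]$ with $\alpha s<\sigma_0+d/p$. In particular, $\|\Lb^{1/2}f\|_2\sim\|\Ln^{1/2}f\|_2$, and $\|\nabla f\|_p\sim\|\Lb^{1/\alpha}f\|_p$ for $1<p\le d$.
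\end{corollary}

\subsection{The Hardy drift}
Let $d\ge3$ and $b=\kappa|x|^{-\alpha}x$. Theorem~\ref{main} applies for every $\kappa\in\R$. The work \cite{BDM} concerns the range
\[
\kappa<\kappa_{\rm c}=\frac{2^{\alpha+1}}{d-\alpha}\,\frac{\Gamma((d+\alpha)/4)^2}{\Gamma((d-\alpha)/4)^2}.
\]
There $\dv b_n$ is an average of translates of $\kappa(d-\alpha)|x|^{-\alpha}$, so Hardy's inequality shows that the $e^{-t\Lambda_{b_n}}$ are contractions on $L^2$. By the Trotter--Kato theorem, our realization agrees with the algebraic sum on $H^{\alpha,2}$ whenever the latter is a generator. This is the definition used in \cite{BDM}.

For $\kappa\le0$ we have $p_b=1$. For $0<\kappa<\kappa_{\rm c}$, the algebraic sum is a generator, and its kernel is comparable to
\[
Q_t(x-y)\,(1\wedge|y|t^{-1/\alpha})^{\beta-d}
\]
for an explicit $\beta\in((d+\alpha)/2,d)$, see \cite{KSS}. By H\"older's and Young's inequalities, this kernel is bounded on $L^p$ if $|y|^{\beta-d}\in L^{p'}_{\rm loc}$. Otherwise it is not. So $p_b=d/\beta$.

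\begin{corollary}
Let $\kappa<\kappa_{\rm c}$. Let $p\in(1,\infty)$ if $\kappa\le0$, and $p\in(d/\beta,\infty)$ if $\kappa>0$. Then \eqref{eq:equiv} holds for all $s\in(0,1]$ with $\alpha s\le d/p$.
\end{corollary}

Thus, for $d\ge3$ and $\alpha<2$, neither the condition $\alpha s<\alpha-1$ nor the condition $p<d/(d-\beta)$ in \cite{BDM} is needed.

Next we show that $\sigma_b<1$ for $\kappa<0$. For $\sigma\in[0,1)$ let $h=x_1|x|^{\sigma-1}$. By Bochner's relation (see \cite{DKK}), $\Ln h=c(\sigma)|x|^{-\alpha}h$ away from the origin, where
\[
c(\sigma)=2^\alpha\,\frac{\Gamma(\frac{1+\alpha-\sigma}2)\Gamma(\frac{d+1+\sigma}2)}{\Gamma(\frac{1-\sigma}2)\Gamma(\frac{d+1+\sigma-\alpha}2)} .
\]
Since $c(0)>0$ and $c(1-)=0$, there is $\sigma\in(0,1)$ with $c(\sigma)+\kappa\sigma=0$. Then $(\Ln+b\cdot\nabla)h=0$ away from the origin.

Let $p=d/(\alpha-\sigma)$ and let $\chi\in C_c^\infty(B_2)$ equal $1$ on $B_1$. The function $g=(\Ln+b\cdot\nabla)(\chi h)$ is bounded and $O(|x|^{-d-\alpha})$ at infinity. Put $f_n=(\chi(x/n)-\chi(nx))h$. By homogeneity, $\|(\Ln+b\cdot\nabla)f_n\|_p\le2\|g\|_p$, whereas $\|b\cdot\nabla f_n\|_p\to\infty$. So \eqref{eq:equiv} fails for this $p$ and $s=1$, and Theorem~\ref{main}(1) forces $\sigma_b\le\sigma<1$.

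The gradient bound for the heat kernel discussed in \cite[Appendix~B]{BDM} would imply $\sigma_b=1$. It is therefore false for every $\kappa<0$.

\subsection{Functional calculus}

\begin{corollary}
For every realization and every $p\in(p_b,\infty)$, the operator $\Lb$ has a bounded $H^\infty$-calculus on $L^p$ of angle less than $\pi/2$.
\end{corollary}

\begin{proof}
Choose $\omega>0$ so small that $P_z$ is bounded for $|\arg z|\le3\omega$ on $C_0$ and on $L^q$ for all $q$ near $p$. Let $\varphi$ be bounded and holomorphic on $|\arg\lambda|<(\pi-\omega)/2$, with polynomial decay at $0$ and $\infty$. In Cauchy's formula, write the resolvent as a Laplace transform along the rays through $\zeta=e^{\pm i\omega}$. This gives
\[
\varphi(\Lb)=\sum_\zeta\int_0^\infty k_\zeta(t)P_{t\zeta}\,dt,\qquad|k_\zeta(t)|\lesssim\|\varphi\|_\infty/t,
\]
and the same formula for $\Ln$.

We have $|Q_{t\zeta}(x)|\lesssim Q_t(x)$ by \cite{ZZ}. Moreover, $F_{\tau\zeta}g=F_{\tau/2}P_{\tau(\zeta-1/2)}g$, so Proposition~\ref{single}(i) also holds for $F_\zeta$ in place of $F_1$. Hence Lemma~\ref{duhamel} and \eqref{eq:scaled} remain valid along the rays. Duhamel's formula gives
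\[
|\varphi(\Lb)g-\varphi(\Ln)g|\lesssim\|\varphi\|_\infty\sum_\zeta\int_0^\infty\!\!\int_0^\infty Q_t|F_{\tau\zeta}g|\,\frac{dt\,d\tau}{t+\tau}.
\]
The right side is bounded on $L^p$ by the proof of Theorem~\ref{sum}(1) with $s=0$. The operator $\varphi(\Ln)$ is bounded by Mikhlin's theorem. Finally, $\Lb$ is injective on $L^p$ by Theorem~\ref{semigroup}(2), so the estimate extends to all bounded holomorphic $\varphi$.
\end{proof}

In particular, $\partial_t+\Lb$ has maximal regularity in $L^p$ for all $p\in(p_b,\infty)$, see \cite[Chapter~9]{Ha}.

\end{document}
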